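\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title{Realizability of tropical pluri-canonical divisors without covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14T20, 14H10, 32G15, 05C22}
\keywords{Tropical curves, pluri-canonical divisors, $k$-differentials, gain graphs}

\begin{document}

\begin{abstract}
Let $k\ge2$ and let $D$ be an effective $k$-canonical divisor on a tropical curve. R\"ohrle and Schwab reduced the question whether $D$ lifts to an algebraic curve in residue characteristic~$0$ to a search through cyclic covers. We carry out this search in closed form. The resulting criterion refers only to the superlevel sets of the function defining $D$, and it can be checked in polynomial time. For $k\geq3$ just two exceptional configurations remain, and for $k=2$ we also correct the earlier criterion. The method determines the tropicalization of every stratum of holomorphic or meromorphic $k$-differentials, and of its primitive part. As an application, realizable $k$-canonical divisors need not form a tropically convex set, in contrast with the case $k=1$.
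\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a stable tropical curve of genus $g\ge2$. An effective divisor $D=kK_\Gamma+(f)$ is \emph{realizable} if $(\Gamma,D)$ is the tropicalization of a smooth curve together with the divisor of a $k$-differential. Throughout, curves are defined over non-Archimedean extensions of a trivially valued, algebraically closed field of characteristic~$0$.

For $k=1$, M\"oller, Ulirsch and Werner \cite{MUW} showed that realizability can be read off from $\Gamma$ and $f$: horizontal edges and certain \emph{inconvenient} vertices have to lie on cycles that do not descend below them. For $k\ge2$ the known answer, due to R\"ohrle and Schwab \cite[Corollary~1.3, Theorem~1.4]{RS}, is indirect. It asks for the existence of a $k$-cyclic cover of $\Gamma$ carrying cycles whose residues avoid the exceptional sets classified by Gendron and Tahar. The number of covers to be tried can be exponential in $g$. In this article we give a criterion on $\Gamma$ itself for every $k\geq2$.

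\subsection{Realizability of pluri-canonical divisors}

We regard $f$ as a height function. A \emph{cluster} is a connected component $Y$ of a superlevel set $\{f\ge c\}$ that has a vertex at height $c$. Such vertices are its \emph{bottom vertices}. Contracting each component of the part above height $c$ yields a graph $H_Y$.

Some vertices and clusters are \emph{rigid}: on them, every realization is the $k$-th power of an abelian differential. A vertex $v$ is rigid if $D(v)=0$, all slopes at $v$ are divisible by $k$, and $v$ has genus $0$, or has genus $1$ and all outgoing slopes equal $-k$. For $k\ge3$ a cluster is rigid if every vertex of $H_Y$ is rigid and $H_Y$ either is a tree, or has a single cycle and contains a horizontal edge or an inconvenient bottom vertex. For $k=2$ there are a few more cases (Definition~\ref{def:rigid}). The \emph{core} of $H_Y$ is what remains after repeatedly deleting rigid vertices of valence at most one.

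Inconvenient vertices are defined by two inequalities (Definition~\ref{def:inc}), and \emph{exceptional} vertices by Table~\ref{tab} (Definition~\ref{def:core}). We write $P(v)$ for the set of half-edges at $v$ whose outgoing slope is a nonnegative multiple of $k$.

\begin{thm}\label{thm:A}
Let $k\ge2$. An effective divisor $D=kK_\Gamma+(f)$ is realizable if and only if the following hold for every cluster $Y$.
\begin{enumerate}[(i)]
\item Every horizontal edge of $H_Y$ lies in the core.
\item If $v$ is an inconvenient bottom vertex with $D(v)\le1$, then some element of $P(v)$ lies in the core.
\item No bottom vertex $v$ with $D(v)\le1$ is exceptional.
\end{enumerate}
\end{thm}

\subsection{Realizability in strata}

We deduce Theorem~\ref{thm:A} from a statement about arbitrary strata. Let $\mu=(m_1,\dots,m_n)$ be integers with sum $k(2g-2)$, where now $g\geq0$ and $2g-2+n>0$. Section~\ref{sec:trop} extends the above notions to tropical curves with legs of orders $m_i$.

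\begin{thm}\label{thm:B}
Let $k\ge2$. A tropical $k$-differential of type $\mu$ is realizable if and only if conditions (i)--(iii) of Theorem~\ref{thm:A} hold with the restriction $D(v)\le1$ omitted.

In this case it is realizable by a primitive $k$-differential if and only if $\gcd(k,m_1,\dots,m_n)=1$, or there is a non-rigid cluster $Y$ such that $H_Y$ contains a cycle or a bottom vertex of positive genus.
\end{thm}

Equivalently, this determines which $k$-enhanced level graphs occur in the boundary of the moduli space of multi-scale $k$-differentials. We record two consequences.

\begin{cor}\label{cor:time}
For rational edge lengths, realizability of a pluri-canonical divisor is decidable in polynomial time. The same holds for realizability, and for primitive realizability, in any stratum.
\end{cor}

\begin{cor}\label{cor:convex}
There is a tropical curve $\Gamma$ of genus $4$ such that, for every $k\ge2$, the system $|kK_\Gamma|$ contains a tropical line segment whose only realizable points are its two endpoints.
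\end{cor}

For $k=1$, Dupraz \cite{Dup} proved that the realizable divisors form a tropically convex set.

\begin{rem}
\begin{enumerate}[(i)]
\item The sporadic strata for $k=3,4,6$ that enter the criterion of \cite{RS} never obstruct realizability.
\item For $k=2$ the criterion of \cite{RS}, as stated, rejects some realizable divisors and accepts some non-realizable ones; see Section~\ref{sec:compare}. Our proofs do not use it.
\end{enumerate}
\end{rem}

\subsection{Related work and open questions}

Our geometric input is that of \cite{RS}: the compactification of strata \cite{BCGGM1,BCGGM2,CMZ1} and the description of the image of the residue map \cite{GT1,GT2,GT3}. The idea of distributing residues along cycles, and the notion of an inconvenient vertex, come from \cite{MUW,RS}. The effect of twisting a cover along a cycle appears in the criss-cross conditions of \cite[Definition~1.4]{BCGGM1}, which apply to a given twisted differential. Boundary strata for $k=1$ are treated in \cite{CMZ2}, and for a given cover in \cite[Appendix~A]{RS}. The linear algebra of Section~\ref{sec:flows} is standard for gain graphs \cite{Zas} and signed graphs \cite{Bou}. What is new here is that an optimal cover can be chosen one cluster at a time, together with the classification of the clusters on which the cover is forced to be trivial.

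We do not treat positive residue characteristic. Nor do we distinguish connected components of strata beyond primitivity.

\section{Tropical $k$-differentials}\label{sec:trop}

Fix $k\ge2$. We write $U_m$ for the group of $m$-th roots of unity and $\zeta=e^{2\pi i/k}$. Exponents in a tuple denote repeated entries. The half-edge opposite to $h$ is $\bar h$.

\subsection{Orders}

\begin{dfn}
Let $\Gamma$ be a stable tropical curve of genus $g$ with $n$ legs and underlying weighted graph $G$. Let $f$ be a continuous function on $\Gamma$ without its legs, linear on each edge with integer outgoing slopes $s(h)$. Give the half-edge $h$ the \emph{order} $o(h)=-s(h)-k$, and give the $i$-th leg the order $m_i$. We call $(\Gamma,f)$ a \emph{tropical $k$-differential of type $\mu$} if the orders at each vertex $v$ add up to $k(2g(v)-2)$.

It is \emph{realizable} if $\Gamma$ is the tropicalization of a pointed curve $(X,z_1,\dots,z_n)$ that carries a $k$-differential with divisor $\sum m_iz_i$.
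\end{dfn}

The function $f$ is determined by $\Gamma$ and $\mu$ up to a constant. The \emph{type} $\mu(v)$ of a vertex is the list of its nonzero orders. The set $P(v)$ consists of the half-edges and legs at $v$ whose order is a negative multiple of $k$. Those of order $-k$ are \emph{horizontal}.

A divisor $D=kK_\Gamma+(f)\geq0$ defines a tropical $k$-differential of type $(1,\dots,1)$: make the points of its support into vertices and attach $D(v)$ legs of order $1$ to each vertex $v$. The notions in Theorem~\ref{thm:A} refer to this tropical $k$-differential.

\subsection{Clusters}

\begin{dfn}
A \emph{cluster} is a connected component $Y$ of the subgraph of $G$ induced on the vertices with $f\ge c$, such that $Y$ contains a vertex with $f=c$. These vertices are the \emph{bottom vertices} of $Y$. The components left after deleting them are again clusters, the \emph{children} of $Y$.

The graph $H_Y$ is obtained from $Y$ by contracting each child to a point, replacing each leg in $P(v)$ at a bottom vertex $v$ by an edge to a new univalent vertex, called an \emph{outlet}, and forgetting all other legs. The vertices of $H_Y$ are called \emph{sites}. Thus a site is a bottom vertex, a child, or an outlet.
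\end{dfn}

Each vertex is a bottom vertex of exactly one cluster, and each edge of $G$ occurs in exactly one $H_Y$. For a bottom vertex $v$, the half-edges of $H_Y$ at $v$ are the elements of $P(v)$, together with the half-edges of order less than $-k$ that are not divisible by $k$.

\section{Multi-scale $k$-differentials}

Realizability does not depend on the base field \cite[Section~5.3]{RS}, so we work over $\C$.

\subsection{Normalized covers}

Suppose that for each vertex $v$ we are given a smooth curve $X_v$ of genus $g(v)$ and a $k$-differential $\eta_v$ with divisor $\sum o(h)q_h$, where the $q_h$ are distinct points indexed by the half-edges and legs at $v$. The canonical cover $\widehat X_v\to X_v$ carries an action of $U_k$ and a $k$-th root $\omega_v$ of $\eta_v$ with $\theta^*\omega_v=\theta\omega_v$ for $\theta\in U_k$.

A \emph{normalized cover} $\widehat X$ is obtained by identifying, equivariantly, the fibers over $q_h$ and $q_{\bar h}$ for each edge. Over a horizontal edge, the two residues at each node must add up to zero. The \emph{global residue condition} requires the following for every $c$. If a connected component of the part of $\widehat X$ above height $c$ contains no marked pole, then the residues on the lower branches of the nodes joining it to height $c$ add up to zero.

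\begin{thm}[\cite{BCGGM1,BCGGM2,CMZ1}]\label{thm:smooth}
A tropical $k$-differential is realizable if and only if there are differentials $\eta_v$ with a normalized cover that satisfies the global residue condition. It is realizable by a primitive differential if and only if this cover can be chosen connected.
\end{thm}

\begin{proof}
We recall how the edge lengths are obtained; compare \cite[Sections~3.4 and~5.3]{RS}. By \cite[Theorem~1.1 and Section~3]{CMZ1}, see also \cite[Section~7]{CMS}, the projectivized stratum has a smooth proper compactification with normal crossing boundary, which maps to $\overline{\mathcal M}_{g,n}$. A level graph with orders occurs in its boundary exactly when data as in the statement exist. Connected covers correspond to the primitive components.

Near a boundary point, the boundary has one local equation $x_e$ for each horizontal edge and one equation $t_i$ for each passage between consecutive levels. Up to units, the smoothing parameter of a horizontal edge is $x_e$. That of an edge of slope $\pm s\neq0$ is $\prod t_i^{\ell_i/s}$, where the product runs over the passages that the edge crosses and the $\ell_i$ are positive integers.

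By properness, a point over a valued field reduces to a point of the compactification. Its tropicalization has the corresponding level graph, and $f$ drops by $\ell_i\operatorname{val}(t_i)$ across the $i$-th passage. Conversely, over a field of Hahn series the $x_e$ and $t_i$ can be given arbitrary positive valuations. This produces every $(\Gamma,f)$ with the given level graph.
\end{proof}

\subsection{The image of the residue map}

Let $\nu$ be a type of $m$-differentials in genus $g$, with zero entries omitted. At a pole whose order is divisible by $m$, the \emph{$m$-residue} is the $m$-th power of the residue of a local $m$-th root. It is nonzero at poles of order $-m$, and we only consider tuples with this property.

\begin{dfn}\label{def:inc}
Suppose that $\nu$ has $p$ negative entries divisible by $m$, with sum $-B$. Then $\nu$ is \emph{inconvenient} if $g=0$, no entry equals $-m$, and one of the following holds.
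\begin{enumerate}[(a)]
\item All entries are divisible by $m$, and some entry exceeds $B-m(p+1)$.
\item Exactly two entries are not divisible by $m$, and the positive entries divisible by $m$ add up to less than $mp$.
\end{enumerate}
A vertex $v$ is \emph{inconvenient} if $\mu(v)$ is inconvenient for $m=k$.
\end{dfn}

This notion is unchanged when $\nu$ and $m$ are multiplied by the same factor.

\begin{thm}[{\cite[Theorems~1.1, 1.2]{GT1}}]\label{thm:GT1}
Let $m=1$. Every tuple with sum zero is the tuple of residues of a differential of type $\nu$, with exactly the following exceptions.
\begin{enumerate}[(1)]
\item The origin, if $\nu$ is inconvenient.
\item If $g=0$ and all poles are simple, the multiples of $(x_1,\dots,x_a,-y_1,\dots,-y_b)$, for coprime positive integers with $\sum x_i=\sum y_j\le\max\nu$.
\end{enumerate}
\end{thm}

A \emph{pattern} is a type together with a partition of its negative entries divisible by $m$ into blocks, which we write in square brackets. A pattern defines the set
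\[
Z=\Big\{(r_h^m)_h \;:\; \sum_{h\in\beta}r_h=0\text{ for every block }\beta\Big\}.
\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c|l}
 & $m$ & $g$ & pattern\\\hline
exceptional & $\ge2$ & $0$ & $(-1,1;[-m,-m])$\\
 & $\ge2$ & $1$ & $(-1,1)$\\
 & $2$ & $0$ & $(1,1;[-2,-2,-2])$,\quad $(1,3;[-2,-2],[-2,-2])$\\
 & $2$ & $0$ & $(2a+b-3,\,2a+b-1;\,[-b,-b],[-4]^a)$\\
 & $2$ & $0$ & $(2a+b-1,\,2a+b-1;\,[-b,-b-2],[-4]^a)$\\
 & $2$ & $1$ & $(1,3;[-2,-2])$,\quad $(2a-1,2a+1;[-4]^a)$\\
 & $2$ & $2$ & $(1,3)$\\\hline
square & $2$ & $1$ & $(4;[-2,-2])$,\quad $(4a+4;[-4]^{a+1})$\\
 & $2$ & $2$ & $(4)$
\end{tabular}
\medskip
\caption{Exceptional and square patterns. Here $a\ge0$, and $b\ge2$ is even.}\label{tab}
\end{table}

The next statement regroups \cite[Theorems~1.1--1.7, 1.9 and Proposition~1.10]{GT2} and \cite[Theorems~1.1--1.6]{GT3}; see also \cite[Sections~3.5, 3.6]{RS}. The two-parameter families in Table~\ref{tab} combine \cite[Theorem~1.7(i)]{GT2}, where $b\geq4$, with \cite[Theorem~1.6(ii),(iv)]{GT2}, where $b=2$. For a pattern without blocks, the assertion is that the primitive stratum is empty.

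\begin{thm}[Gendron--Tahar]\label{thm:GT2}
Let $m\ge2$. Assume that $\gcd(m,\nu)=1$ if $g=0$, and that $\nu\ne\emptyset$ if $g=1$. The tuples that are not the $m$-residues of a primitive $m$-differential of type $\nu$ are exactly those in the following sets.
\begin{enumerate}[(1)]
\item The sets $Z$ of the patterns in Table~\ref{tab} with genus $g$ and type $\nu$, in any order of the poles.
\item The origin, if $\nu$ is inconvenient.
\item Finitely many sets $\C^*w$, where $w$ has either at least three nonzero entries, or two nonzero entries of different absolute value.
\item Finitely many surfaces. These occur only if $m=2$ and there are at least five poles of order $-2$.
\end{enumerate}
\end{thm}

\section{Reduction to flows}\label{sec:flows}

\subsection{Gain data}

A \emph{gain datum} consists of a divisor $k_v$ of $k$ for each vertex $v$, such that $k/k_v$ divides all orders at $v$, and of \emph{gains} $\gamma_h\in U_k$ on the half-edges with $\gamma_{\bar h}=\gamma_h^{-1}$. The gain of a path is the product of the gains along it. For a connected subgraph $Y$, let $M(Y)\subseteq U_k$ be generated by the groups $U_{k_v}$ for $v\in Y$ and by the gains of the cycles in $Y$.

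A vertex is \emph{closed} if $k_v=1$. A cluster $Y$ is \emph{closed} if $M(Y)=1$ and no leg of $Y$ belongs to a set $P(v)$. All other sites, including outlets, are \emph{open}.

Choose a base vertex and a spanning tree in each child of $Y$. An edge of $H_Y$ leading into a child is given the gain of the path that continues along the tree to the base vertex. Edges to outlets have gain $1$. Once the gains inside the children are fixed, the gains on the edges of $H_Y$ that come from edges of $G$ can still be prescribed arbitrarily. The group $M(Y)$ is generated by the groups of the children and bottom vertices and by the gains of the cycles of $H_Y$.

\begin{dfn}
A \emph{flow} on $H_Y$ is a complex function $r$ on the half-edges such that
\[
r_h+\gamma_hr_{\bar h}=0\ \text{ on every edge},\qquad \sum_{h\text{ at }u}r_h=0\ \text{ at every closed site }u.
\]
The second equation is \emph{Kirchhoff's law}. A vector $(r_h)_{h\in P(v)}$ is \emph{attained} at $v$ if $(r_h^{k_v})_h$ is the tuple of $k_v$-residues of a primitive $k_v$-differential of type $(k_v/k)\mu(v)$ in genus $g(v)$.
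\end{dfn}

\begin{prop}\label{prop:reduce}
A tropical $k$-differential is realizable if and only if there are a gain datum and, for each cluster, a flow that is attained at all bottom vertices. It is realizable by a primitive differential if and only if, in addition, one can arrange $M(G)=U_k$.
\end{prop}

\begin{proof}
We translate Theorem~\ref{thm:smooth}. Write $\eta_v=\xi_v^{k/k_v}$ with $\xi_v$ a primitive $k_v$-differential. The canonical cover of $\xi_v$ is a component of $\widehat X_v$ with stabilizer $U_{k_v}$. On it choose a point $\hat q_h$ over each $q_h$, and let $r_h$ be the residue of $\omega_v$ there. The residue at $\theta\hat q_h$ is $\theta r_h$. Hence $r_h=0$ unless $h\in P(v)$. For $h\in P(v)$, the number $r_h$ is a $k_v$-th root of the $k_v$-residue of $\xi_v$, and every root arises from some choice of $\hat q_h$.

An equivariant gluing identifies $\hat q_h$ with $\gamma_h\hat q_{\bar h}$ for some $\gamma_h\in U_k$, and any $\gamma_h$ may be used. Each component of the preimage of a connected subgraph $Y$ then has stabilizer $M(Y)$. In particular, $\widehat X$ is connected exactly when $M(G)=U_k$.

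On a horizontal edge of $G$, the edge equation is the matching of residues. On the other edges of $H_Y$ we use it to define $r$ at children and outlets. At a closed bottom vertex, Kirchhoff's law is the residue theorem.

Now let $Y'$ be a child. If $Y'$ has a leg in some $P(v)$, then every component above $Y'$ contains a marked pole. If $M(Y')\neq1$, then the sum in the global residue condition is invariant under multiplication by $M(Y')$, so it vanishes. If $Y'$ is closed, the condition reads $\sum\gamma_h^{-1}r_h=0$, summed over the half-edges leading from bottom vertices into $Y'$. This is Kirchhoff's law at $Y'$.

Finally, an edge whose orders are not divisible by $k$ joins two open sites, so the value of a flow on it plays no role.
\end{proof}

\subsection{The space of flows}

A connected subgraph of $H_Y$ is \emph{balanced} if all its sites are closed and all its cycles have gain $1$. A \emph{block subspace} of $\C^{P(v)}$ is a direct sum, over the blocks $\beta$ of a partition of $P(v)$, of subspaces of two kinds: all of $\C^\beta$, in which case $\beta$ is \emph{free}, or a hyperplane $\sum_{h\in\beta}c_hr_h=0$ with all $c_h\in U_k$, in which case $\beta$ is \emph{tied}. For a subspace $W\subseteq\C^{P(v)}$ put $W^0=W\cap\{\sum r_h=0\}$.

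\begin{lem}\label{lem:linear}
Let $H=H_Y$.
\begin{enumerate}[(a)]
\item If no component of $H-e$ is balanced, then some flow is nonzero on the edge $e$.
\item Let $v$ be a bottom vertex. Partition $P(v)$ according to the components of the topological space $H\setminus\{v\}$. There is a block subspace $W_v$ with these blocks such that the restrictions of flows to $P(v)$ form $W_v$ if $v$ is open, and $W_v^0$ if $v$ is closed. A block is tied exactly when it is a loop or leads to a balanced component of $H-v$. If all gains inside that component are $1$, then $c_h=\gamma_h^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a connected subgraph $C$, consider the linear map sending a solution of the edge equations on $C$ to its sums at the closed sites. The annihilator of its image consists of the functions $\phi$ on the sites that vanish at open sites and satisfy $\phi(w)=\gamma_h\phi(u)$ whenever $h$ leads from $u$ to $w$. So the map is surjective unless $C$ is balanced. In the balanced case its image is a hyperplane with coefficients in $U_k$. Apply this to the components of $H-e$ and of $H-v$.
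\end{proof}

\section{The realizability locus}

\subsection{Special vertices}

\begin{dfn}
A vertex $v$ is \emph{rigid} if $g(v)=0$ and $k$ divides all orders at $v$, or if $g(v)=1$ and all orders at $v$ vanish.
\end{dfn}

If any vector is attained at a vertex of genus $0$, then $k_v=k/\gcd(k,\mu(v))$. If any vector is attained at a rigid vertex, then $k_v=1$.

The long lists behind Theorems~\ref{thm:GT1} and~\ref{thm:GT2} collapse because of one observation:
\begin{equation}\label{eq:count}
\text{on a block subspace $W$, at most $2\dim W$ coordinates are not identically zero.}
\end{equation}
Equality holds only if all blocks are tied and have at most two elements. We call a subspace of $\C^{P(v)}$ \emph{ample} if no horizontal coordinate vanishes identically on it and, in case $v$ is inconvenient, it is nonzero.

\begin{lem}\label{lem:nonab}
Let $m=k_v\ge2$ and suppose that $\nu=(m/k)\mu(v)$ satisfies the assumptions of Theorem~\ref{thm:GT2}. Let $W$ be an ample block subspace. Then a general vector of $W$ is attained at $v$, unless all blocks are tied, they turn $\nu$ into a pattern of Table~\ref{tab}, and $c_h^m$ is constant on each block.
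\end{lem}

\begin{proof}
Suppose a general vector is not attained. Since $W$ is irreducible, the $m$-th powers of its general vectors lie in a single one of the sets in Theorem~\ref{thm:GT2}. Set (2) is excluded because $W$ is ample. In case (3) we have $\dim W=1$. Then $W$ comes from a free singleton or a tied pair, so its vectors have one nonzero entry or two of the same absolute value, a contradiction. In case (4) we have $\dim W\le2$, contradicting \eqref{eq:count}.

In case (1), $W$ lies in a block subspace $W'$ whose blocks are those of the pattern, all tied with coefficients in $U_m$. We claim that $W=W'$. The table shows that $\dim W'\le2$. If $\dim W'=2$, there are at least three horizontal coordinates, so $\dim W\ge2$ by \eqref{eq:count}. If $\dim W'=1$, then either there is a horizontal coordinate, or $\nu$ belongs to one of the families with $b\ge4$ and is inconvenient. Either way $W\ne0$. This proves the claim. Finally, $W'$ contains no coordinate axis, so $W$ has no free block, and its tied blocks and their equations are determined by the subspace.
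\end{proof}

\begin{lem}\label{lem:ab}
Let $k_v=1$, and let $W$ be a block subspace such that $W^0$ is ample. Then a general vector of $W^0$ is attained at $v$, unless $g(v)=0$, $\mu(v)=(2k,-k^4)$, the blocks of $W$ are two tied pairs, and $W^0$ is spanned by a permutation of $(1,1,-1,-1)$.
\end{lem}

\begin{proof}
If not, $W^0$ is one of the lines in Theorem~\ref{thm:GT1}(2). Let $s$ be the number of poles. Then $s/2\le\sum x_i\le\max\nu\le s-2$, so $s\ge4$. On the other hand $\dim W\le2$, so $s\le4$ by \eqref{eq:count}. Equality throughout gives the stated exception.
\end{proof}

\subsection{Special clusters}

The next two definitions are made together, by induction on the size of the cluster. Outlets are never rigid.

\begin{dfn}\label{def:core}
The \emph{core} of $H_Y$ is obtained by repeatedly deleting a rigid site of valence at most one, together with its edge. It is the largest subgraph in which every rigid site has valence at least two.

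A bottom vertex $v$ is \emph{lonely} if all other sites are rigid and every cycle of $H_Y$ passes through $v$. Its \emph{pattern} is $\mu(v)$, with $P(v)$ partitioned as in Lemma~\ref{lem:linear}(b). The vertex is \emph{exceptional} if it is lonely and its genus and pattern are exceptional in Table~\ref{tab} for $m=k$.
\end{dfn}

A \emph{theta} is a subdivision of three parallel edges, its \emph{arcs}. A \emph{figure eight} is a subdivision of two loops at a common \emph{center}.

\begin{dfn}\label{def:rigid}
A cluster $Y$ is \emph{rigid} in the following cases.
\begin{enumerate}[(R1)]
\item All sites are rigid and $H_Y$ is a tree.
\item All sites are rigid, $H_Y$ has exactly one cycle, and $H_Y$ contains a horizontal edge or an inconvenient bottom vertex.
\item $k=2$, all sites are rigid, and the core is either
\begin{itemize}
\item a theta, each of whose arcs contains a horizontal edge or has an inconvenient bottom vertex in its interior, or
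\item a figure eight whose center is a bottom vertex of type $(4,-2^4)$.
\end{itemize}
\item $k=2$, and $Y$ has a lonely bottom vertex whose genus and pattern are square in Table~\ref{tab}.
\end{enumerate}
\end{dfn}

By induction, all orders at the vertices of a rigid cluster are divisible by $k$. We call a cluster \emph{unobstructed} if it satisfies the conditions of Theorem~\ref{thm:B}:
\begin{enumerate}[(C1)]
\item every horizontal edge of $H_Y$ lies in the core;
\item every inconvenient bottom vertex $v$ has an element of $P(v)$ in the core;
\item no bottom vertex is exceptional.
\end{enumerate}

\subsection{Realizability in strata}

We first construct the cover, one cluster at a time.

\begin{prop}\label{prop:suff}
Let $Y$ be an unobstructed cluster, and regard a child as closed exactly when it is rigid. Then one can choose the $k_v$ at the bottom vertices, the gains on $H=H_Y$, and a flow that is attained at all bottom vertices. If $Y$ is not rigid, the choice can be made so that the following hold.
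\begin{enumerate}[(a)]
\item Every non-rigid site is open, and bottom vertices of positive genus have $k_v=k$.
\item If $H$ has a cycle, then the gains of its cycles generate $U_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Flows form a vector space, so it suffices to check at each bottom vertex separately that a general flow is attained. If every edge of the core carries a nonzero flow, then by (C1) and (C2) the restrictions of flows form an ample subspace at every bottom vertex. It then only remains to exclude the exceptions in Lemmas~\ref{lem:nonab} and~\ref{lem:ab}.

\medskip\noindent\textbf{Case 1: $Y$ is rigid.}
Take all $k_v=1$ and all gains equal to $1$. Flows are ordinary circulations. In each of (R1)--(R4) every edge of the core lies on a cycle, so it carries a nonzero flow. Since $W_v^0=W_v$, two tied pairs give $\dim W_v^0=2$. Hence the exception in Lemma~\ref{lem:ab} does not occur.

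\medskip\noindent\textbf{Case 2: $Y$ is not rigid and has a non-rigid site.}
Put $k_v=k/\gcd(k,\mu(v))$ if $g(v)=0$, and $k_v=k$ otherwise. A rigid vertex of genus $1$ forms a rigid cluster by itself, so it does not occur here. Thus the closed sites are exactly the rigid ones, and (a) holds.

Choose a depth-first spanning tree $T$ of $H$, rooted at a non-rigid site. Give the edges of $T$ the gain $1$. Give every other edge the gain $\zeta$, in some orientation. Then (b) holds. In a depth-first tree, every edge outside $T$ is a loop or joins a site to one of its ancestors. Hence, for any site $u$, a component of $H-u$ that avoids the root is spanned by a subtree of $T$. Any further edge in this component would close a cycle of gain $\zeta^{\pm1}$. Therefore
\begin{equation}\label{eq:dfs}
\text{every balanced component of $H-u$ is a tree of rigid sites.}
\end{equation}

Let $e$ be an edge of the core. A balanced component of $H-e$ avoids the root, so $e$ would be a bridge. By \eqref{eq:dfs} the component would be a tree of rigid sites, and $e$ would have been deleted. So $e$ carries a nonzero flow by Lemma~\ref{lem:linear}(a).

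At a rigid bottom vertex, the component containing the root gives a free block, so the exception in Lemma~\ref{lem:ab} does not occur. Suppose that the exception in Lemma~\ref{lem:nonab} occurs at a non-rigid vertex $v$. In the patterns of Table~\ref{tab}, all orders $\le-m$ are divisible by $m$. So all half-edges of $H$ at $v$ belong to $P(v)$. All blocks are tied, hence $v$ is lonely by \eqref{eq:dfs}, and it is the root.

If $k_v=k$, this contradicts (C3) or the assumption that (R4) fails. If $k_v<k$, then $g(v)=0$, and the pattern has a block with at least two elements. This block is a loop, or it contains exactly one edge of $T$. In both cases two of its coefficients have ratio $\zeta^{\pm1}$. As $\zeta^{k_v}\ne1$, we again have a contradiction.

\medskip\noindent\textbf{Case 3: $Y$ is not rigid, but all sites are.}
Take all $k_v=1$. Let $b=b_1(H)$, so $b\ge1$. If $b=1$, there are no horizontal edges and no inconvenient bottom vertices. Give the cycle the gain $\zeta$ and take the zero flow.

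Now let $b\ge2$. The core $H_0$ is connected with all valences at least two, and flows on $H_0$ extend by zero to $H$. Gains that are not specified below are $1$.

\emph{Suppose that $H_0$ is a figure eight.} Give both loops the gain $\zeta$. By Lemma~\ref{lem:linear}(a), every edge of $H_0$ carries a nonzero flow. The exception in Lemma~\ref{lem:ab} can only occur at the center. There the two entries of a tied pair have ratio $-\zeta^{\pm1}$, which is not real for $k\ge3$. For $k=2$ the exception is excluded because (R3) fails.

\emph{Suppose that $H_0$ contains two disjoint cycles.} If $H_0$ has no bridge, select two such cycles. Otherwise select one cycle in each leaf of the tree of $2$-edge-connected components of $H_0$. Give each selected cycle the gain $\zeta$. For every edge $e$, each component of $H_0-e$ contains a selected cycle. So every edge of $H_0$ carries a nonzero flow. For every site $u$, some selected cycle avoids $u$ and gives a free block at $u$. So the exception in Lemma~\ref{lem:ab} does not occur.

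\emph{Suppose that neither holds.} Then $H_0$ has no bridge, since both sides of a bridge would contain cycles. Moreover, there is no bottom vertex $v$ whose blocks are exactly two pairs. Indeed, if $H-v$ contained a cycle there would be two disjoint cycles, and otherwise $H_0$ would be a figure eight. So the exception in Lemma~\ref{lem:ab} cannot occur, whatever the gains.

Assume first that $(k,b)\ne(2,2)$. The gains of the cycles are described by a class $\sigma\in H^1(H_0,\Z/k)\cong(\Z/k)^b$. The graph $H_0-e$ is balanced exactly when $\sigma$ lies in the cyclic subgroup generated by a cochain supported on $e$. Edges meeting at a site of valence two give the same subgroup, so there are at most $3b-3$ such subgroups. Each has order at most $k$ and therefore contains at most one vector whose first nonzero coordinate is $1$. The number of such vectors is
\[
\frac{k^b-1}{k-1}>3b-3 .
\]
Choose one that lies in none of the subgroups. Then (b) holds, and every edge of $H_0$ carries a nonzero flow.

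Finally let $(k,b)=(2,2)$, so that $H_0$ is a theta. Since (R3) fails, some arc has no horizontal edge and no inconvenient bottom vertex in its interior. Give one edge of this arc the gain $-1$. The other two arcs form a cycle of gain $1$, which carries a nonzero flow. By (C1) and (C2) this cycle passes through all horizontal edges and all inconvenient bottom vertices. So the restrictions of flows are ample, and Lemma~\ref{lem:ab} applies.
\end{proof}

The converse shows that no cover does better.

\begin{prop}\label{prop:nec}
Suppose that a gain datum and flows as in Proposition~\ref{prop:reduce} are given. Then every rigid cluster is closed and every cluster is unobstructed.
\end{prop}

\begin{proof}
We argue by induction, so we may assume that all rigid sites of $H_Y$ are closed. By Kirchhoff's law the flow then vanishes on each edge deleted in forming the core. The flow is nonzero on horizontal edges. It is also nonzero somewhere on $P(v)$ for each inconvenient $v$, by Theorems~\ref{thm:GT1} and~\ref{thm:GT2}. This proves (C1) and (C2).

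If $v$ is lonely, all its blocks are tied by Lemma~\ref{lem:linear}(b). Hence the $k$-th powers of the flow at $v$ lie in the set $Z$ of its pattern. For an exceptional pattern we have $\gcd(k,\mu(v))=1$, so $k_v=k$, contradicting Theorem~\ref{thm:GT2}. This proves (C3).

Now let $Y$ be rigid. It has no outlets, so we must show that $H_Y$ is balanced. This is clear for (R1). For (R2), if the cycle had gain different from $1$, the only flow would be zero. This is impossible in the presence of a horizontal edge or an inconvenient vertex.

For (R3), suppose that the theta is not balanced. Then exactly two of its three cycles have gain $-1$. After rescaling the flow by signs at the sites, we may assume that all gains are $1$ except on one edge $e$ of their common arc. Adding Kirchhoff's law over all sites shows that the flow vanishes on $e$. It then vanishes on the whole arc and at its interior sites, which is impossible.

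For the figure eight, the flow at the center is $(x,-\gamma x,y,-\gamma'y)$, where $\gamma,\gamma'\in\{\pm1\}$ are the gains of the loops and $x,y\ne0$. The entries add up to zero, so $\gamma=\gamma'$. If both are $-1$, the flow is $(x,x,-x,-x)$, which is not attained by Theorem~\ref{thm:GT1}(2).

For (R4), the squares of the flow at the lonely vertex $v$ lie in $Z$. So $k_v\ne2$ by Theorem~\ref{thm:GT2}, and $v$ is closed. The graph $H_Y$ is a tree, or has a single cycle which contains a horizontal edge. We conclude as for (R1) and (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The conditions are necessary by Propositions~\ref{prop:reduce} and~\ref{prop:nec}. Conversely, apply Proposition~\ref{prop:suff} to the clusters from the top down. A non-rigid cluster has a non-rigid site or a cycle in $H_Y$, so by (a) and (b) it comes out open. Thus the flows constructed satisfy Kirchhoff's law at every closed child, and Proposition~\ref{prop:reduce} applies.

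If $\gcd(k,\mu)=1$, every realization is primitive. If some non-rigid cluster has a cycle in $H_Y$ or a bottom vertex of positive genus, our construction gives $M(G)=U_k$.

Suppose now that there is no such cluster, and let $d=\gcd(k,\mu)$. A cycle of $G$ lies in the cluster $Y$ that has a lowest vertex of the cycle as a bottom vertex, and it gives rise to a cycle of $H_Y$. So all cycles of $G$, and all vertices of positive genus, lie in rigid clusters. By Proposition~\ref{prop:nec}, in any realization all cycles have gain $1$ and all vertices of positive genus have $k_v=1$. Moreover, $k$ divides the orders on all edges that are not bridges. Adding the vertex equations over one side of a bridge shows that $d$ divides its orders. Hence $k_v$ divides $k/d$ at the vertices of genus $0$, and $M(G)\subseteq U_{k/d}$. So there is no primitive realization if $d>1$.
\end{proof}

\subsection{Realizability of divisors}

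The tropicalization of a divisor does not record whether zeros of the differential collide. For $k=2$ this matters.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Necessity.} Take a realization of $D$ and mark its zeros. We obtain a realizable tropical $k$-differential $\widetilde\Gamma$. It arises from $\Gamma$ by attaching legs and trees at the support of $D$, and the height decreases along the trees. Vertices with $D(v)\le1$ keep their type. Rigid clusters of $\Gamma$ carry no legs, so they are rigid clusters of $\widetilde\Gamma$.

For a cluster $Y$ of $\Gamma$, the corresponding graph for $\widetilde\Gamma$ is $H_Y$, possibly with extra leaves attached to children that meet the support of $D$. These children are not rigid. By Propositions~\ref{prop:reduce} and~\ref{prop:nec} for $\widetilde\Gamma$, we therefore get a function on $H_Y$ that satisfies the edge equations, satisfies Kirchhoff's law at the rigid sites, is nonzero on horizontal edges, and is attained at the vertices with $D(v)\le1$. The first two paragraphs of the proof of Proposition~\ref{prop:nec} now give (i)--(iii).

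\emph{Sufficiency.} If all clusters are unobstructed, Theorem~\ref{thm:B} applies. Otherwise let $v$ be a vertex violating (C2) or (C3), so that $D(v)\ge2$. Inconvenient and exceptional vertices have at most two orders not divisible by $k$. Since the orders at $v$ add up to a multiple of $k$, we get $k=2$ and $D(v)=2$, and all other orders at $v$ are even.

If $v$ violates (C3), its pattern is $(1,1;[-2,-4])$ or $(1,1;[-2,-2,-2])$. If $v$ violates (C2), then $v$ is isolated in the core, so it is lonely and $H_Y$ is a tree. Write its negative orders as $-2b_1,\dots,-2b_p$ with $b_j\ge2$. Its positive even orders add up to $2\sum b_j-6$, which must be nonnegative and less than $2p$. So $\mu(v)$ is $(1,1,-6)$ or $(1,1,2,-4,-4)$.

In each of these four cases, fuse the two legs at $v$ into one leg of order $2$. Then $v$ becomes rigid, and it is not inconvenient. The edges of the core do not change. The cluster with bottom vertex $v$ becomes rigid and unobstructed, and we apply Proposition~\ref{prop:suff} to it. To every other cluster we apply Proposition~\ref{prop:suff} with the original notion of rigidity, from before the fusion.

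By induction, each originally non-rigid cluster is now open or contains a fused leg. So Kirchhoff's law can fail only at closed children containing a fused leg. We repair these failures from the top down.

Suppose that the law fails at a closed child $Y'$ of a cluster whose bottom height is $c$. Replace a fused leg in $Y'$ by an edge of slope $-4$ that ends at height $c$, in a new vertex of genus $0$ with two legs of order $1$. The new vertex has type $(1,1,-6)$. The differential $(z^2-\lambda)\,dz^2$ has this type for $\lambda\neq0$, and its quadratic residue is $\lambda^2/4$. So every nonzero value is attained there, and we can restore Kirchhoff's law at $Y'$. Higher clusters are unaffected. The cluster at height $c$ and all clusters containing it become open, so they impose no further condition.

By Proposition~\ref{prop:reduce} the resulting tropical quadratic differential is realizable. The divisor of a realization tropicalizes to $D$.
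\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
The function $f$ is found by solving a linear system. Sort the vertices by height and build the clusters from the top down. There are at most as many clusters as vertices. For each one, computing the core and testing (R1)--(R4) and (C1)--(C3) takes polynomial time.
\end{proof}

\section{Examples}

\subsection{Failure of tropical convexity}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Let $\Gamma$ be a chain of bridges through vertices $x,y_1,y_2,z$, where $x$ and $z$ have genus $1$ and each $y_i$ has genus $0$ and carries a loop. For a point $p$ on the closed bridge $[y_2,z]$, let $f_p$ be constant on the loops and have slopes
\[
-k,\qquad -3k,\qquad -5k,\qquad -5k+1
\]
on $[x,y_1]$, $[y_1,y_2]$, $[y_2,p]$ and $[p,z]$. Then $kK_\Gamma+(f_p)=p+(6k-1)z$. Each $f_p$ is the maximum of suitable translates of $f_{y_2}$ and $f_z$. So these divisors form a tropical line segment.

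The cluster $\{x\}$ is rigid by (R1), and $\{x,y_1\}$ is rigid by (R2). If $p\ne y_2$, then $\{x,y_1,y_2\}$ is rigid by (R2) as well. An interior point $p$ has type $(1,4k-1,-6k)$, which is inconvenient. Its only edge in $H_Y$ leads to this rigid cluster and is not in the core. So the divisor is not realizable.

For $p=z$ and for $p=y_2$ there are no inconvenient vertices, and the horizontal edges are loops. For $p=y_2$ the pattern at $y_2$ is $(1,4k-1;[-k,-k],[-4k])$, which is not in Table~\ref{tab}. No other vertex is exceptional either. So both endpoints are realizable.
\end{proof}

\subsection{Quadratic differentials}\label{sec:compare}

We give two divisors with $k=2$ for which Theorem~\ref{thm:A} disagrees with the criterion of \cite{RS} as stated. In both cases the answer can be confirmed directly.

\begin{exa}
Join a vertex $v$ of genus $0$ to three vertices $x,y,z$ of genus $1$, with outgoing slopes $2,2,-4$ at $v$. Then $D=2v+6z$, and $D$ is realizable by Theorem~\ref{thm:A}. Indeed, $v+3z$ is a realizable canonical divisor by \cite[Theorem~6.3]{MUW}, and we may square a realization.

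With two simple legs, $v$ has the inconvenient type $(1,1,2,-4,-4)$. In a normalized cover of $\Gamma$ without illegal vertices in the sense of \cite{RS}, both $x$ and $y$ have two preimages. So there is no cycle through the preimage of $v$ at or above its level, and the criterion of \cite{RS} rejects every cover of $\Gamma$. It misses realizations in which the two zeros at $v$ collide.
\end{exa}

\begin{exa}
Join two vertices $u,w$ of genus $0$ by three horizontal edges. Join $w$ to a vertex $z$ of genus $1$ with slope $-4$, and join $u$ to a vertex $z'$ of genus $1$ with slope $-3$. Then $D=u+6z+5z'$. The vertex $u$ is exceptional, with pattern $(1,1;[-2,-2,-2])$, so $D$ is not realizable.

To see this directly, note that $\eta_w$ is a square. So the quadratic residues on the three edges are $r_1^2,r_2^2,r_3^2$ with $r_1+r_2+r_3=0$. Write $\eta_u=Q(t)\,dt^2/(t^2(t-1)^2)$ with $Q$ of degree two. The discriminant of $Q$ is
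\[
(r_2^2-r_1^2-r_3^2)^2-4r_1^2r_3^2=0 .
\]
Hence the zero marked by the leg at $u$ would coincide with the node leading to $z'$, which is impossible.

On the other hand, the double cover has cycles with quadratic residues $(1,1,0)$ and $(1,0,1)$ at $u$. They form an independent pair in the sense of \cite[Section~5.2]{RS}, and the criterion there accepts $D$. The discrepancy arises because residues add when cycles are combined, whereas their squares do not.
\end{exa}

\end{document}
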